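\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{defn}{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\boldsymbol{s}}

\begin{document}

\begin{center}
\Large{Optimal Tests of Independence for High-dimensional Random Vectors: Exact Minimax Power and the Limit Experiment}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}
We study how powerful a test of independence for $k$ sub-vectors of a normal vector can be, when the dimensions are proportional to the sample size and the means and covariance matrices of the sub-vectors are arbitrary and unknown. Against the alternatives whose squared canonical correlations add up to at least $\tau$, we find the limit of the minimax power over all tests, and we show that a reweighted Schott type statistic attains it. The unweighted statistic of \cite{BHPZ14} is minimax if and only if $k=2$ or the dimensions are asymptotically equal, and the likelihood ratio test is never minimax. These results come from a reduction of the testing problem to a Gaussian sequence model, whose coordinates are the traces that diagonalize real second order freeness. The reduction also gives the local maximin power around alternatives of any rank, in terms of an explicit determinant. We do not restrict attention to invariant tests. Although the Hunt--Stein theorem fails for the natural group of the problem, an explicit least favorable prior shows that invariance costs nothing in the limit.

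\section{Introduction}
Testing the independence of several groups of variables has been a standard problem of multivariate analysis since \cite{Wilks35}; see Chapter 11 of \cite{Mu82}. Several tests are now available when the dimensions are comparable with the sample size, and their null distributions are well understood. Much less is known about which of them should be used, and whether some other test could do better than all of them. We answer these two questions.

To describe the existing results we need some notation. Put $\llbracket k\rrbracket=\{1,\ldots,k\}$. We observe $n$ independent copies of $\mathbf{x}=(\mathbf{x}_1',\ldots,\mathbf{x}_k')'\sim N(\boldsymbol\mu,\Sigma)$. Here $\mathbf{x}_i$ has dimension $p_i$, $p=\sum_ip_i$, and $\Sigma=(\Sigma_{ij})$ is positive definite. The problem is
\[
(\mathbf{T1})\hspace{8ex}\mathbf{H}_0:\ \Sigma_{ij}=0\ \text{ for all } i\neq j\hspace{5ex}\text{versus}\hspace{5ex}\mathbf{H}_1:\ \text{not }\mathbf{H}_0,
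\]
with $\boldsymbol\mu$ and the $\Sigma_{ii}$ as nuisance parameters. We assume throughout that
\begin{equation}\label{dim}
k\geq2\text{ is fixed},\qquad p_i/n\to y_i\in(0,1),\quad i\in\llbracket k\rrbracket .
\end{equation}
In particular $p$ may exceed $n$.

For $p<n$, the likelihood ratio test was renormalized by \cite{JY13} and \cite{JBZ13}. Under (\ref{dim}) alone, \cite{BHPZ14} introduced the block correlation matrix and its Schott type statistic, which extends the statistic of \cite{S05}. They derived its null distribution from the Free Probability Theory ({\bf FPT}), and their simulations favor it over the earlier tests. \cite{BHXZ22} extended the null theory to general linear spectral statistics and non-normal data, and \cite{BDP19} studied further tests for $k=2$.

The optimality results that we know are of three kinds. First, for the identity of a covariance or correlation matrix, minimax rates were found by \cite{CM13} and \cite{LS17}, sharp constants under decay conditions by \cite{BZ14}, and a weighted power envelope by \cite{HPT26}. These problems have no high-dimensional matrix of nuisance parameters. Second, for $k=2$ with identity marginal covariances and one nonzero canonical correlation, \cite{DHL26} found the detection threshold. It is strictly below the outlier threshold of the Canonical Correlation Analysis ({\bf CCA}) obtained in \cite{BHPZ19}, so tests that are not based on {\bf CCA} can indeed be more powerful. Third, and closest to this work, \cite{JO20}, following \cite{OMH13}, computed the power envelope for $k=2$ and one nonzero canonical correlation, among the tests based on the sample canonical correlations.

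The last restriction cannot be removed by the usual argument. Problem $(\mathbf{T1})$ is invariant under $GL(p_1)\times\cdots\times GL(p_k)$, but this group is not amenable, and the Hunt--Stein theorem does not apply to it. In fixed dimension this is a classical difficulty; see \cite{GKS63}. The local minimax results of \cite{GK64} and \cite{Sch67} get around it by letting the signal tend to zero with $n$ and $p$ fixed.

Our contributions, all under (\ref{dim}), are the following.
\begin{itemize}
\item We determine the asymptotic minimax power for $(\mathbf{T1})$ over all tests, and attain it with a \emph{weighted Schott type statistic} (Theorem \ref{th1}).
\item We reduce $(\mathbf{T1})$ to a Gaussian sequence model. Every test, invariant or not, is asymptotically dominated in the maximin sense by a test in this model (Theorem \ref{th2}).
\item We compute the local maximin power around alternatives of arbitrary rank (Theorem \ref{th3}).
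\item We quantify the loss of the Schott type test and of the likelihood ratio test (Proposition \ref{pcomp}).
\end{itemize}
Thus {\bf FPT} does more here than calibrate one statistic: it identifies an asymptotically sufficient family of statistics.

Several ideas in the proofs have a history. Averaging over the orbits of the triangular group to imitate a fully invariant test goes back to \cite{GKS63}. Cancelling a Gaussian normalizing constant by the prior density is a device of \cite{KS65}. Identifying a likelihood ratio from its second moment and from cycle statistics is the method of \cite{Janson95}, used for spiked models by \cite{BM18}. The main new ingredients are the exact construction of Section 5 and the determinant inequality (\ref{det}), which controls the second moment in the whole subcritical region.

Section 2 introduces the cycle statistics and their population counterparts. The main results are stated in Section 3 and applied to existing tests in Section 4. Section 5 constructs the least favorable prior, and Section 6 proves the theorems. Some estimates are deferred to the Appendix.

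We write $|\mathbf A|$ for the determinant, $\|\mathbf A\|$ for the operator norm, $\|\mathbf A\|_q$ for the Schatten $q$-norm, and $\|\mathbf A\|_F=\|\mathbf A\|_2$. A \emph{frame} is a matrix with orthonormal rows, and a \emph{Haar frame} is a uniformly distributed one. A \emph{standard normal} matrix has i.i.d.\ $N(0,1)$ entries. The level $\alpha\in(0,1)$ is fixed, $\Phi$ is the standard normal distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$. Positive constants $c,C$ do not depend on $n$.

\section{Block correlation matrices and cycle statistics}
Set
\[
N=n-1,\qquad a_i=\frac{y_i}{1-y_i}.
\]
The Helmert transformation turns the centered data into a $p\times N$ matrix $\mathbf Z$ with i.i.d.\ $N(0,\Sigma)$ columns. Denote its row blocks by $\mathbf Z_1,\ldots,\mathbf Z_k$. The sample block correlation matrix $\mathbf B$ has blocks $\mathbf B_{ij}=(\mathbf Z_i\mathbf Z_i')^{-1/2}\mathbf Z_i\mathbf Z_j'(\mathbf Z_j\mathbf Z_j')^{-1/2}$. We also use the projections
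\[
\mathbf P_i=\mathbf Z_i'(\mathbf Z_i\mathbf Z_i')^{-1}\mathbf Z_i,\qquad \bar{\mathbf P}_i=\mathbf P_i-\frac{p_i}{N}\mathbf I .
\]
The trace of a product of the $\mathbf P_i$ is the trace of the corresponding cyclic product of blocks of $\mathbf B$. The Schott type statistic is $\s(\mathbf B)=\sum_{i<j}\tr\mathbf P_i\mathbf P_j$.

\begin{defn}[Patterns]
A pattern of size $(r_1,\ldots,r_k)$ is a symmetric matrix $\mathbf R=(\mathbf R_{ij})$ with $r_i\times r_j$ blocks, such that $\mathbf R_{ii}=\mathbf 0$ for all $i$ and $\mathbf I+\mathbf R$ is positive definite. We say that $\Sigma$ has pattern $\mathbf R$ if
\[
\mathbf D\Sigma\mathbf D'=(\mathbf I+\mathbf R)\oplus\mathbf I
\]
for some invertible block diagonal $\mathbf D$. Here $\mathbf I+\mathbf R$ occupies the first $r_i$ coordinates of the $i$th block, $i\in\llbracket k\rrbracket$.
\end{defn}

Every $\Sigma$ has a pattern of size $(p_1,\ldots,p_k)$, given by $\mathbf R_{ij}=\Sigma_{ii}^{-1/2}\Sigma_{ij}\Sigma_{jj}^{-1/2}$ for $i\neq j$. The population version of the Schott type statistic is
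\[
\Delta(\Sigma)=\sum_{i<j}\|\mathbf R_{ij}\|_F^2 .
\]
It is the sum of all squared canonical correlations between pairs of sub-vectors, and it vanishes exactly under $\mathbf H_0$.

A \emph{cycle} of length $|w|=\ell\geq2$ is a sequence $w=(i_1,\ldots,i_\ell)$ in $\llbracket k\rrbracket$ with $i_s\neq i_{s+1}$ for all $s$, where $i_{\ell+1}=i_1$. Sequences that differ by a rotation or a reflection are identified. Let $g_w$ be the number of the $2\ell$ rotations and reflections that fix the sequence. For example, $g_{(i,j)}=2$.

\begin{defn}[Cycle statistics]
For a cycle $w$ and a pattern $\mathbf R$, put
\begin{align*}
F_w(\mathbf Z)&=\tr\bar{\mathbf P}_{i_1}\cdots\bar{\mathbf P}_{i_\ell},&
Y_w&=\frac{F_w-\E_0F_w}{\sqrt{g_w\prod_sy_{i_s}(1-y_{i_s})}},\\
t_w(\mathbf R)&=\tr\mathbf R_{i_1i_2}\mathbf R_{i_2i_3}\cdots\mathbf R_{i_\ell i_1},&
\theta_w(\mathbf R)&=\frac{t_w(\mathbf R)}{\sqrt{g_w\prod_sa_{i_s}}},
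\end{align*}
where $\E_0$ is the expectation under $\mathbf H_0$.
\end{defn}

The null law of $(Y_w)$ is free of nuisance parameters. If $\Sigma$ has pattern $\mathbf R$, then $t_w(\mathbf R)=\tr\prod_s\Sigma_{i_si_s}^{-1}\Sigma_{i_si_{s+1}}$, and we also write $t_w(\Sigma)$ and $\theta_w(\Sigma)$. Finally, define the symmetric matrix
\[
\mathbf K=\mathbf K(\mathbf R)=\Big(\frac{\mathbf R_{ij}\otimes\mathbf R_{ij}}{\sqrt{a_ia_j}}\Big)_{i,j=1}^k .
\]
Let $\lambda(\mathbf R)$ be its largest eigenvalue, and let $V(\mathbf R)=\sum_w\theta_w(\mathbf R)^2$.

\begin{lem}\label{lemV}
We have $\sum_{|w|=\ell}\theta_w(\mathbf R)^2=\tr\mathbf K^\ell/(2\ell)$. Consequently
\[
V(\mathbf R)=-\tfrac12\log|\mathbf I-\mathbf K|\quad\text{if }\lambda(\mathbf R)<1,\qquad V(\mathbf R)=\infty\quad\text{otherwise}.
\]
\end{lem}
\begin{proof}
Expanding $\tr\mathbf K^\ell$ gives the sum of $t_w^2/\prod_sa_{i_s}$ over all sequences, and a cycle is represented by $2\ell/g_w$ sequences. In particular $\tr\mathbf K^\ell\geq0$ for all odd $\ell$, which forces $\|\mathbf K\|=\lambda(\mathbf R)$. Now sum over $\ell$ and use $\tr\mathbf K=0$.
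\end{proof}

\section{Weighted Schott type statistic and main results}
For a set $\mathcal A$ of covariance matrices, the minimax power is
\[
\beta_n(\mathcal A)=\sup_\varphi\ \inf_{\Sigma\in\mathcal A,\ \boldsymbol\mu\in\mathbb R^p}\E_{\boldsymbol\mu,\Sigma}\,\varphi .
\]
The supremum runs over all randomized tests of level $\alpha$ for $\mathbf H_0$ based on the $n$ observations.

\begin{defn}[Weighted Schott type statistic]
We set
\[
\s^*(\mathbf B)=\sum_{i<j}\frac{\|\mathbf B_{ij}\|_F^2-p_ip_j/N}{(1-p_i/N)(1-p_j/N)},\qquad
\sigma^2=2\sum_{i<j}\frac{y_iy_j}{(1-y_i)(1-y_j)} .
\]
\end{defn}

Our first result gives the exact minimax power.

\begin{thm}\label{th1}
Assume (\ref{dim}). For $\tau>0$ let $\mathcal A_n(\tau)=\{\Sigma:\Delta(\Sigma)\geq\tau\}$. Then
\[
\lim_{n\to\infty}\beta_n(\mathcal A_n(\tau))=\Phi\Big(\frac\tau\sigma-z_\alpha\Big).
\]
The test that rejects when $\s^*(\mathbf B)>\sigma z_\alpha$ has asymptotic level $\alpha$. For every $\tau$, its smallest power over $\mathcal A_n(\tau)$ converges to this limit.
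\end{thm}

\begin{rmk}
The alternatives are subject to no condition on rank, sparsity or eigenvalues. For $k=2$, the theorem says that Pillai's trace test is asymptotically minimax among all tests.
\end{rmk}

Theorem \ref{th1} is a consequence of a general reduction. Consider the sequence model in which one observes
\begin{equation}\label{seq}
\theta_w+\xi_w\quad\text{for all cycles }w,\qquad \xi_w\ \text{i.i.d. }N(0,1),
\end{equation}
and tests $\theta=0$. For a pattern $\mathbf R$ and $\delta>0$, let $\mathcal A_n(\mathbf R,\delta)$ be the set of $\Sigma$ that have a pattern $\tilde{\mathbf R}$ of the same size as $\mathbf R$ with $\|\tilde{\mathbf R}-\mathbf R\|<\delta$.

\begin{thm}\label{th2}
Assume (\ref{dim}).
\begin{enumerate}
\item[(i)] Under any sequence $\Sigma_n$ with $\Delta(\Sigma_n)$ bounded, $(Y_w-\theta_w(\Sigma_n))_w\Longrightarrow(\xi_w)_w$ in the sense of finite-dimensional distributions.
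\item[(ii)] Let $\varphi_n$ be any tests with $\limsup_n\sup_{\mathbf H_0}\E\varphi_n\leq\alpha$. Every subsequence has a further subsequence for which the following holds. There is one test $\varphi$ of level $\alpha$ in the model (\ref{seq}) such that, for all patterns $\mathbf R$ with $\lambda(\mathbf R)<1$ and all $\delta>0$,
\[
\limsup_n\ \inf_{\Sigma\in\mathcal A_n(\mathbf R,\delta),\ \boldsymbol\mu}\E_{\boldsymbol\mu,\Sigma}\,\varphi_n\leq\E\,\varphi(\theta(\mathbf R)+\xi).
\]
\end{enumerate}
\end{thm}

By (i), a continuous test in (\ref{seq}) that uses finitely many coordinates can be reproduced from $\mathbf B$. By (ii), no procedure can do better than the tests in (\ref{seq}). This determines the local maximin power around alternatives of any rank.

\begin{thm}\label{th3}
Assume (\ref{dim}). Let $\mathbf R^{(m)}$, $m\geq1$, be patterns of arbitrary sizes such that $t_w(\mathbf R^{(m)})$ has a finite limit $t_w$ for every $w$. Put
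\[
\mathcal N_n(\delta)=\{\Sigma:\ |t_w(\Sigma)-t_w|<\delta\ \text{ whenever }|w|\leq1/\delta\}.
\]
Then $V=\lim_mV(\mathbf R^{(m)})$ exists in $[0,\infty]$, and
\[
\lim_{\delta\downarrow0}\liminf_n\beta_n(\mathcal N_n(\delta))=\lim_{\delta\downarrow0}\limsup_n\beta_n(\mathcal N_n(\delta))=\Phi(\sqrt V-z_\alpha).
\]
If $\mathbf R^{(m)}\equiv\mathbf R$, the same holds with $\mathcal A_n(\mathbf R,\delta)$ in place of $\mathcal N_n(\delta)$. In that case the limit is
\[
\Phi\Big(\sqrt{-\tfrac12\log|\mathbf I-\mathbf K(\mathbf R)|}-z_\alpha\Big)\quad\text{if }\lambda(\mathbf R)<1,\qquad 1\quad\text{if }\lambda(\mathbf R)\geq1 .
\]
\end{thm}

\begin{rmk}
Every sequence $\Sigma_n$ with $\Delta(\Sigma_n)$ bounded has a subsequence whose patterns satisfy the hypothesis. As usual in local minimax theory, the bounds concern arbitrarily small neighborhoods, and we make no claim for $\delta=0$. They also concern the worst case over the $\Sigma_{ii}$. Prior knowledge of these matrices can help, as \cite{DHL26} show.
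\end{rmk}

\section{Comparison with existing tests}
Write $\omega_{ij}=(1-y_i)(1-y_j)$ and $y=\sum_iy_i$.

\begin{prop}\label{pcomp}
Assume (\ref{dim}) and let $\tau>0$.
\begin{enumerate}
\item[(i)] The smallest power over $\mathcal A_n(\tau)$ of the test based on $\s(\mathbf B)$ converges to $\Phi(\tau/\sigma_S-z_\alpha)$, where
\[
\sigma_S^2=\frac{2\sum_{i<j}a_ia_j\omega_{ij}^2}{\min_{i<j}\omega_{ij}^2}\geq\sigma^2 .
\]
Equality holds if and only if $k=2$ or $y_1=\cdots=y_k$.
\item[(ii)] If $y<1$, the smallest power over $\mathcal A_n(\tau)$ of the renormalized likelihood ratio test is at most $\Phi(\tau/\sigma_L-z_\alpha)+o(1)$, where
\[
\sigma_L^2=-2\log(1-y)+2\sum_i\log(1-y_i)>\sigma^2 .
\]
\end{enumerate}
\end{prop}

The proof is in the Appendix. The ratios $\sigma/\sigma_S$ and $\sigma/\sigma_L$ compare the signal strengths needed to guarantee a given power. Take the dimensions $(50,50,75)$ simulated in \cite{BHPZ14}, with $y_i=p_i/n$. For $n=180$ the ratios are about $0.95$ and $0.54$. For $n=100$ the first is about $0.84$, and the likelihood ratio test is undefined. Both ratios can be arbitrarily small: take $y_1=y_2\uparrow1$ and $y_3=1/2$ for the first, and $y\uparrow1$ with the $y_i$ bounded away from $1$ for the second.

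We give two examples for Theorem \ref{th3}. If $k=2$ and the canonical correlations are $\rho_1\geq\rho_2\geq\cdots$, then
\[
V=-\frac12\sum_{l,l'}\log\Big(1-\frac{\rho_l^2\rho_{l'}^2}{a_1a_2}\Big)\qquad\text{for }\rho_1^4<a_1a_2 .
\]
The boundary $\rho_1^4=a_1a_2$ is the outlier threshold of \cite{BHPZ19}. With a single correlation, this is the setting of \cite{JO20}, and the bound now covers all tests. For general $k$, suppose that $a_i\equiv a$, $r_i\equiv1$ and $\mathbf R_{ij}=\rho$ for $i\neq j$. Then
\[
V=-\tfrac12\log\big(1-(k-1)\rho^2/a\big)-\tfrac{k-1}2\log(1+\rho^2/a)\qquad\text{for }\rho^2<a/(k-1).
\]
Hence $k$ groups can be shown to be dependent when $\rho^2$ is $k-1$ times smaller than any pair of them would require.

\section{A least favorable prior}
Write $\mathbf Z_i=\mathbf L_i\mathbf U_i$ for the Gram--Schmidt decomposition, where $\mathbf L_i$ is lower triangular with positive diagonal and $\mathbf U_i$ is a frame. The Hunt--Stein theorem for the triangular group will reduce all tests to functions of $\mathbf U=(\mathbf U_1,\ldots,\mathbf U_k)$. The frame $\mathbf U_i$ carries more information than its row space. We must therefore choose the directions of the signal so that this additional information is useless. The next lemma does this exactly for one block.

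\begin{lem}\label{lemu}
Let $r\leq q<N-r$. Let $\mathbf Z=\mathbf L\mathbf U$ be a $q\times N$ standard normal matrix. There is a random $r\times q$ matrix $\mathbf u$, independent of $\mathbf Z$, with the following properties.
\begin{enumerate}
\item[(a)] $\mathbf G=\mathbf u\mathbf L$ is a standard normal matrix independent of $\mathbf U$.
\item[(b)] $\Lambda=(\mathbf u\mathbf u')^{-1}-\mathbf I$ has density proportional to $|\Lambda|^{(N-q-r-1)/2}|\mathbf I+\Lambda|^{-N/2}$ on the positive definite matrices.
\item[(c)] Given $\mathbf W=\mathbf u\mathbf Z$, the matrix $\Lambda$ is Wishart with $N-q$ degrees of freedom and scale matrix $(\mathbf W\mathbf W')^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $j\in\llbracket q\rrbracket$, let $\zeta_j$ consist of the first $r$ coordinates of a uniform unit vector in $\mathbb R^{N-j+1}$. These vectors are independent of each other and of $\mathbf Z$. Starting from $\mathbf M_{q+1}=\mathbf 0$, define the columns of $\mathbf u$ backwards by
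\[
u_j=(\mathbf I-\mathbf M_{j+1})^{1/2}\zeta_j,\qquad\mathbf M_j=\mathbf M_{j+1}+u_ju_j' .
\]
Then $\mathbf M_1=\mathbf u\mathbf u'$, and
\begin{equation}\label{rec}
\mathbf I-\mathbf M_j=(\mathbf I-\mathbf M_{j+1})^{1/2}(\mathbf I-\zeta_j\zeta_j')(\mathbf I-\mathbf M_{j+1})^{1/2}\succ0 .
\end{equation}

(a) By Bartlett's decomposition, $\mathbf U$ is a Haar frame independent of $\mathbf L$. The entries of $\mathbf L$ are independent, with $L_{jj}^2\sim\chi^2_{N-j+1}$ and $L_{lj}\sim N(0,1)$ for $l>j$. The $j$th column of $\mathbf G$ is
\[
(\mathbf I-\mathbf M_{j+1})^{1/2}L_{jj}\zeta_j+\sum_{l>j}u_lL_{lj}.
\]
Condition on $\zeta_l$ and the $l$th column of $\mathbf L$ for all $l>j$. This fixes the later columns of $\mathbf G$. Since $L_{jj}\zeta_j\sim N(0,\mathbf I)$, the two terms are conditionally independent centered normal vectors with covariances $\mathbf I-\mathbf M_{j+1}$ and $\mathbf M_{j+1}$. Their sum is $N(0,\mathbf I)$, which proves (a).

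(b) Let $\mathbf O_j$ be an $r\times(N-j+1)$ Haar frame, and let $\mathbf S_j$ be the $r\times r$ Gram matrix formed from its last $N-q$ columns. We claim that $\mathbf I-\mathbf M_j\stackrel d=\mathbf S_j$. This is clear for $j=q+1$. Splitting off the first column gives $\mathbf O_j\stackrel d=(\zeta_j,(\mathbf I-\zeta_j\zeta_j')^{1/2}\mathbf O_{j+1})$, with $\zeta_j$ and $\mathbf O_{j+1}$ independent. Hence
\[
\mathbf S_j\stackrel d=(\mathbf I-\zeta_j\zeta_j')^{1/2}\mathbf S_{j+1}(\mathbf I-\zeta_j\zeta_j')^{1/2}.
\]
By induction and (\ref{rec}), the eigenvalues of $\mathbf S_j$ and of $\mathbf I-\mathbf M_j$ have the same law. Both matrices have laws invariant under orthogonal conjugation, so the claim follows.

Thus $\mathbf M_1$ has the matrix beta density, proportional to $|\mathbf M|^{(q-r-1)/2}|\mathbf I-\mathbf M|^{(N-q-r-1)/2}$ \citep[Section 3.3]{Mu82}. The substitution $\mathbf M=(\mathbf I+\Lambda)^{-1}$ has Jacobian $|\mathbf I+\Lambda|^{-r-1}$ and gives (b).

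(c) Given $\mathbf u$, the columns of $\mathbf W$ are i.i.d.\ $N(0,(\mathbf I+\Lambda)^{-1})$. By (b), the joint density of $(\Lambda,\mathbf W)$ is proportional to $|\Lambda|^{(N-q-r-1)/2}\exp\{-\frac12\tr(\mathbf I+\Lambda)\mathbf W\mathbf W'\}$.
\end{proof}

Now fix a pattern $\mathbf R$ of size $(r_1,\ldots,r_k)$, and put $r=\sum_ir_i$ and $\mathbf C_0=\mathbf I+\mathbf R$. Apply Lemma \ref{lemu} independently in each block, with $(r_i,p_i)$ in place of $(r,q)$. Denote the resulting joint law by $\Q$. Set
\[
\mathbf u=\diag(\mathbf u_i),\qquad\Lambda=\diag(\Lambda_i),\qquad\mathbf W=\mathbf u\mathbf Z .
\]
Under $\Q$ the matrix $\mathbf Z$ is standard normal, and the row blocks of $\mathbf W$ are $\mathbf W_i=\mathbf G_i\mathbf U_i$.

\begin{prop}\label{pprior}
Suppose that $\lambda(\mathbf R)<1$, and let $\varepsilon_0>0$. For large $n$ there are probability laws $\nu_n$ and $\tilde\nu_n$ of $(\mathbf u,\mathbf Z)$, at total variation distance $o(1)$, with the following properties.
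\begin{enumerate}
\item[(a)] Under $\nu_n$, given $\mathbf u$, the columns of $\mathbf Z$ are i.i.d.\ $N(0,\Sigma(\mathbf u))$. The matrix $\Sigma(\mathbf u)$ has a pattern of size $(r_1,\ldots,r_k)$ that tends to $\mathbf R$ in probability.
\item[(b)] The law $\tilde\nu_n$ has a density $\psi_n(\mathbf W\mathbf W')$ with respect to $\Q$, which vanishes when $\|\mathbf W\mathbf W'/N-\mathbf C_0\|>\varepsilon_0$. Moreover, $\mathbf W\mathbf W'/N\to\mathbf C_0$ in $\tilde\nu_n$-probability.
\end{enumerate}
\end{prop}
\begin{proof}
Put
\[
\Lambda_*=\diag((1-y_i)\mathbf I_{r_i}),\qquad\Omega=\mathbf I+\Lambda_*-\mathbf C_0^{-1},
\]
and consider the possibly infinite measure $\eta=\exp\{\frac12\tr\Omega\mathbf W\mathbf W'\}\,\Q$. For small $\varepsilon,\varepsilon'>0$, let $\nu_n$ and $\tilde\nu_n$ be the normalized restrictions of $\eta$ to
\[
E=\{\|\Lambda-\Lambda_*\|\leq\varepsilon\}\qquad\text{and}\qquad\tilde E=\{\|\mathbf W\mathbf W'/N-\mathbf C_0\|\leq\varepsilon'\},
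\]
respectively.

On $E$ the matrix $(\mathbf u\mathbf u')^{-1}-\Omega=\mathbf C_0^{-1}+\Lambda-\Lambda_*$ is positive definite. Call its inverse $\mathbf C(\Lambda)$. Under $\nu_n$, given $\mathbf u$, the columns of $\mathbf Z$ are then i.i.d.\ normal with covariance $\Sigma(\mathbf u)=(\mathbf I-\mathbf u'\Omega\mathbf u)^{-1}$. Let $\mathbf D_i$ consist of the rows of $\mathbf u_i$ followed by an orthonormal basis of $\ker\mathbf u_i$, and let $\mathbf D=\diag(\mathbf D_i)$. We have
\begin{equation}\label{orb}
\mathbf D\Sigma(\mathbf u)\mathbf D'=\mathbf C(\Lambda)\oplus\mathbf I,\qquad|\Sigma(\mathbf u)|=|\mathbf I+\Lambda|\,|\mathbf C(\Lambda)| .
\end{equation}
Integrating out $\mathbf Z$ produces the factor $|\Sigma(\mathbf u)|^{N/2}$. By Lemma \ref{lemu}(b), the $\nu_n$-density of $\Lambda$ is therefore proportional to $\exp\{\frac N2(f(\Lambda)+o(1))\}$, uniformly on $E$, where
\[
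f(\Lambda)=\sum_i(1-y_i)\log|\Lambda_i|-\log|\mathbf C_0^{-1}+\Lambda-\Lambda_*| .
\]
The gradient of $f$ vanishes at $\Lambda_*$, because the diagonal blocks of $\mathbf C_0$ are identities. Its second derivative there, in a symmetric direction $\mathbf H=\diag(\mathbf H_i)$, is
\[
-\sum_i\frac{\|\mathbf H_i\|_F^2}{1-y_i}+\tr(\mathbf C_0\mathbf H)^2=-h'(\mathbf I-\mathbf K)h,\qquad h=(\sqrt{a_i}\operatorname{vec}\mathbf H_i)_{i=1}^k .
\]
This form is negative definite since $\lambda(\mathbf R)<1$. For $\varepsilon$ small, $\Lambda_*$ is thus the unique maximizer of $f$ on $E$, and $\Lambda\to\Lambda_*$ in $\nu_n$-probability. Now (\ref{orb}) gives (a). The law of large numbers also gives $\mathbf W\mathbf W'/N\to\mathbf C_0$, so $\nu_n(\tilde E)\to1$.

The density of $\tilde\nu_n$ depends only on $\mathbf W\mathbf W'$. Hence the conditional law of $\Lambda$ given $\mathbf W$ is the same under $\tilde\nu_n$ as under $\Q$. By Lemma \ref{lemu}(c),
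\[
\Lambda_i-(1-y_i)(\mathbf W_i\mathbf W_i'/N)^{-1}\to0\quad\text{in $\tilde\nu_n$-probability}.
\]
Choose $\varepsilon'\leq\varepsilon_0$ small compared with $\varepsilon$. Then $\tilde\nu_n(E)\to1$. Both laws are therefore at distance $o(1)$ from the normalized restriction of $\eta$ to $E\cap\tilde E$. This also completes (b).
\end{proof}

The point is that $\nu_n$ is a mixture of genuine alternatives, while the density of $\tilde\nu_n$ involves only $\mathbf W_i=\mathbf G_i\mathbf U_i$. Since $\mathbf G_i$ is rotation invariant, the likelihood ratio of $\mathbf U$ under $\tilde\nu_n$ depends only on the row spaces.

\section{Likelihood ratios and second order freeness}
Under $\mathbf H_0$ the $\mathbf P_i$ are deterministic projections conjugated by independent Haar orthogonal matrices \citep[Proposition 1]{BHPZ14}. They are therefore asymptotically real second order free, by \cite{MP13}; the notion is due to \cite{Red14}. In the present case this means the following.
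\begin{enumerate}
\item[1)] If consecutive indices differ, then $N^{-1}\tr\bar{\mathbf P}_{i_1}\cdots\bar{\mathbf P}_{i_\ell}\to0$ in probability, for every $\ell\geq1$.
\item[2)] For cycles $w,w'$, the covariance of $F_w$ and $F_{w'}$ converges to $\prod_sy_{i_s}(1-y_{i_s})$ times the number of rotations and reflections that carry the sequence $w$ to the sequence $w'$.
\item[3)] The joint cumulants of the $F_w$ of order at least three tend to zero.
\end{enumerate}
By 2) and 3),
\begin{equation}\label{null}
(Y_w)_w\Longrightarrow(\xi_w)_w\qquad\text{under }\mathbf H_0 .
\end{equation}
The next lemma, proved in the Appendix, describes the effect of an alternative.

\begin{lem}\label{lemalt}
Let $\mathbf X$ be a $p\times N$ standard normal matrix, $\mathbf R$ a pattern of size $(p_1,\ldots,p_k)$, and $\mathbf Z=(\mathbf I+\mathbf R)^{1/2}\mathbf X$. Fix a cycle $w$ and put $\kappa_w=\prod_s(1-y_{i_s})$. For large $n$, with constants that do not depend on $\mathbf R$:
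\begin{enumerate}
\item[(a)] $\Var F_w(\mathbf Z)\leq C$ and $\Var(F_w(\mathbf Z)-F_w(\mathbf X))\leq C\|\mathbf R\|_F^2/n$;
\item[(b)] $\E F_w(\mathbf Z)-\E F_w(\mathbf X)=\kappa_wt_w(\mathbf R)+o(1)$, uniformly over $\|\mathbf R\|_F\leq M$, for every fixed $M$;
\item[(c)] $\E\tr\mathbf P_i\mathbf P_j-p_ip_j/N\geq c\|\mathbf R_{ij}\|_F^2$ for $i\neq j$.
\end{enumerate}
\end{lem}

We next compute the second moment of the likelihood ratio of $\mathbf U$ under $\tilde\nu_n$.

\begin{prop}\label{psecond}
Suppose that $\lambda(\mathbf R)<1$, and take $\varepsilon_0$ small enough in Proposition \ref{pprior}. Then $\mathcal L_n=\E_\Q[\psi_n(\mathbf W\mathbf W')\mid\mathbf U]$ satisfies
\[
\E_0\mathcal L_n^2\to|\mathbf I-\mathbf K|^{-1/2}=e^{V(\mathbf R)} .
\]
\end{prop}
\begin{proof}
\emph{Step 1: an exact formula.} Let $\tilde{\mathbf G}_i$ be independent copies of the $\mathbf G_i$, and put $\tilde{\mathbf W}_i=\tilde{\mathbf G}_i\mathbf U_i$. By Lemma \ref{lemu}(a), $\E_0\mathcal L_n^2=\E[\psi_n(\mathbf W\mathbf W')\psi_n(\tilde{\mathbf W}\tilde{\mathbf W}')]$. We compare the law of $(\mathbf W_i,\tilde{\mathbf W}_i)$ with the product of its marginals. Both laws are invariant under right multiplication by $O(N)$. They are therefore determined by the laws of $\mathbf W_i\mathbf W_i'$, $\tilde{\mathbf W}_i\tilde{\mathbf W}_i'$ and
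\[
\mathbf T_i=(\mathbf W_i\mathbf W_i')^{-1/2}\mathbf W_i\tilde{\mathbf W}_i'(\tilde{\mathbf W}_i\tilde{\mathbf W}_i')^{-1/2}.
\]
Under both laws these three matrices are independent, and the first two have the same Wishart law. The matrix $\mathbf T_i$ is distributed as an $r_i\times r_i$ corner of a Haar orthogonal matrix. That matrix has order $p_i$ under the joint law, and order $N$ under the product law.

For $m\geq2r$, an $r\times r$ corner of a Haar orthogonal matrix of order $m$ has density $J_r(m)^{-1}|\mathbf I-\mathbf T\mathbf T'|^{(m-2r-1)/2}$ on $\{\|\mathbf T\|<1\}$ \citep[Chapter 7]{Eaton89}. The normalizing integral is defined for all large real $m$, and Laplace's method gives $J_r(m)\sim(2\pi/m)^{r^2/2}$. It follows that
\begin{equation}\label{sm}
\E_0\mathcal L_n^2=\prod_i\frac{J_{r_i}(N)}{J_{r_i}(p_i)}\cdot\E\prod_i|\mathbf I-\mathbf T_i\mathbf T_i'|^{-(N-p_i)/2},
\end{equation}
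where $\mathbf W$ and $\tilde{\mathbf W}$ are now independent, each with its law under $\tilde\nu_n$. The prefactor tends to $\prod_iy_i^{r_i^2/2}$.

By $O(N)$-invariance, $\mathbf W=\sqrt N\mathbf C^{1/2}\mathbf O$ and $\tilde{\mathbf W}=\sqrt N\tilde{\mathbf C}^{1/2}\tilde{\mathbf O}$. Here $\mathbf O,\tilde{\mathbf O}$ are independent $r\times N$ Haar frames, independent of $\mathbf C=\mathbf W\mathbf W'/N$ and $\tilde{\mathbf C}=\tilde{\mathbf W}\tilde{\mathbf W}'/N$. Let $(\mathbf C^{1/2})_{i\cdot}$ be the $i$th row block. Define the frames $\mathbf v_i=\mathbf C_{ii}^{-1/2}(\mathbf C^{1/2})_{i\cdot}$, and define $\tilde{\mathbf v}_i$ likewise. Then
\[
\mathbf T_i=\mathbf v_i\mathbf T\tilde{\mathbf v}_i',\qquad\mathbf T=\mathbf O\tilde{\mathbf O}',
\]
and $\mathbf T$ is an $r\times r$ corner of a Haar orthogonal matrix of order $N$.

\emph{Step 2: a determinant inequality.} Consider the linear map $\Psi:\mathbf T\mapsto(\sqrt{1-p_i/N}\,\mathbf v_i\mathbf T\tilde{\mathbf v}_i')_{i=1}^k$, with Frobenius norms on both sides. The $(i,j)$ block of $\Psi\Psi^*$ is
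\[
\sqrt{(1-p_i/N)(1-p_j/N)}\;\mathbf v_i\mathbf v_j'\otimes\tilde{\mathbf v}_i\tilde{\mathbf v}_j' .
\]
Let $\Psi_0$ be the map obtained for $\mathbf C=\tilde{\mathbf C}=\mathbf C_0$, with $y_i$ in place of $p_i/N$. Then
\begin{equation}\label{psi}
\mathbf I-\Psi_0\Psi_0^*=\mathbf J^{1/2}(\mathbf I-\mathbf K)\mathbf J^{1/2}\succ0,\qquad\mathbf J=\diag(y_i\mathbf I_{r_i^2}).
\end{equation}
By continuity, there is $\gamma<1$ such that $\|\Psi\|^2\leq\gamma$ almost surely, for $\varepsilon_0$ small and $n$ large. We claim that
\begin{equation}\label{det}
\prod_i|\mathbf I-\mathbf T_i\mathbf T_i'|^{-(N-p_i)/2}\leq|\mathbf I-\mathbf T\mathbf T'|^{-\gamma N/2}.
\end{equation}

Let $\varsigma_l(\cdot)$ denote singular values. For $s\geq0$ put $d_s(\mathbf T)=\sum_l(\varsigma_l(\mathbf T)-s)_+^2$. This is the squared Frobenius distance from $\mathbf T$ to the set $\{\|\cdot\|\leq s\}$. Write $\mathbf T=\mathbf T^\flat+\mathbf T^\sharp$ with $\|\mathbf T^\flat\|\leq s$ and $\|\mathbf T^\sharp\|_F^2=d_s(\mathbf T)$. Since $\|\mathbf v_i\mathbf T^\flat\tilde{\mathbf v}_i'\|\leq s$, we have
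\[
\sum_i(1-p_i/N)\,d_s(\mathbf T_i)\leq\|\Psi\mathbf T^\sharp\|^2\leq\gamma\,d_s(\mathbf T).
\]
The function $g(x)=-\log(1-x^2)$ satisfies $g'''\geq0$ and $g(x)=x^2+\frac12\int_0^1(x-s)_+^2g'''(s)\,ds$ on $[0,1)$. Therefore
\[
-\log|\mathbf I-\mathbf T\mathbf T'|=d_0(\mathbf T)+\tfrac12\int_0^1d_s(\mathbf T)g'''(s)\,ds,
\]
and the same holds for each $\mathbf T_i$. This proves (\ref{det}).

\emph{Step 3: the limit.} For $\gamma<\gamma'<1$, the expectation
\[
\E|\mathbf I-\mathbf T\mathbf T'|^{-\gamma'N/2}=J_r((1-\gamma')N)/J_r(N)
\]
is bounded. By (\ref{det}), the integrand in (\ref{sm}) is uniformly integrable. Moreover, $\mathbf C,\tilde{\mathbf C}\to\mathbf C_0$ in probability, and $\sqrt N\mathbf T$ converges in law to a standard normal matrix $\Gamma$. The expectation in (\ref{sm}) thus tends to
\[
\E\exp\{\tfrac12\|\Psi_0\Gamma\|^2\}=|\mathbf I-\Psi_0\Psi_0^*|^{-1/2}=\prod_iy_i^{-r_i^2/2}\,|\mathbf I-\mathbf K|^{-1/2},
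\]
by (\ref{psi}). This completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2}}.
(i) By invariance we may take $\Sigma_n=\mathbf I+\mathbf R_n$. Lemma \ref{lemalt}(a) and (b) give
\[
F_w(\mathbf Z)=F_w(\mathbf X)+\kappa_wt_w(\mathbf R_n)+o_P(1).
\]
The claim follows from (\ref{null}).

(ii) Consider the group of maps $\mathbf x\mapsto\mathbf L\mathbf x+\mathbf b$, applied to all observations, where $\mathbf L$ is block diagonal and lower triangular with positive diagonal. This group is solvable, hence amenable. The Hunt--Stein theorem \citep[Theorems 8.5.1 and 6.5.1]{LR05} therefore applies; see also \cite{BM81}. It gives an invariant test $\bar\varphi_n$ whose power at each parameter lies between the infimum and the supremum of the power of $\varphi_n$ on the orbit of that parameter. An invariant test is a function of $\mathbf U$. Both $\mathbf H_0$ and the sets $\mathcal A_n(\mathbf R,\delta)$ are unions of orbits. So it suffices to prove the claim for $\bar\varphi_n$.

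We follow the standard representation argument of \citet[Chapter 15]{vdV98}. Write $Y=(Y_w)_w$. Pass to a subsequence along which $(\bar\varphi_n,Y)\Longrightarrow(\bar\varphi,\xi)$ under $\mathbf H_0$, and put $\varphi(\xi)=\E[\bar\varphi\mid\xi]$. This test has level $\alpha$ and does not depend on $\mathbf R$.

Fix $\mathbf R$ with $\lambda(\mathbf R)<1$, and write $\theta=\theta(\mathbf R)$ and $V=V(\mathbf R)$. Part (i) holds for every sequence of alternatives with bounded $\Delta$, hence uniformly. By Proposition \ref{pprior}(a), $Y\Longrightarrow\theta+\xi$ under $\nu_n$, and therefore also under $\tilde\nu_n$.

By Proposition \ref{psecond}, any subsequence has a further one along which $(\bar\varphi_n,Y,\mathcal L_n)\Longrightarrow(\bar\varphi,\xi,\mathcal L)$ under $\mathbf H_0$. Moreover, $\mathcal L_n$ is uniformly integrable and $\E\mathcal L^2\leq e^V$. For a bounded continuous function $h$ of finitely many coordinates,
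\[
\E[\mathcal L\,h(\xi)]=\lim\E_0[\mathcal L_nh(Y)]=\E h(\theta+\xi).
\]
Hence $\E[\mathcal L\mid\xi]=\exp\{\sum_w\theta_w\xi_w-V/2\}$. This variable already has second moment $e^V$, so $\mathcal L=\E[\mathcal L\mid\xi]$ almost surely. Consequently
\[
\E_{\nu_n}\bar\varphi_n=\E_0[\mathcal L_n\bar\varphi_n]+o(1)\longrightarrow\E[\mathcal L\,\varphi(\xi)]=\E\varphi(\theta+\xi).
\]
The limit does not depend on the last extraction. Finally, $\Sigma(\mathbf u)\in\mathcal A_n(\mathbf R,\delta)$ with $\nu_n$-probability tending to one. The infimum of the power over this set is thus at most $\E_{\nu_n}\bar\varphi_n+o(1)$. \qed

\medskip
Applying the Neyman--Pearson lemma in the model (\ref{seq}), we obtain from Theorem \ref{th2}(ii) that
\begin{equation}\label{NP}
\limsup_n\beta_n(\mathcal A_n(\mathbf R,\delta))\leq\Phi\big(\sqrt{V(\mathbf R)}-z_\alpha\big)\qquad\text{for all }\mathbf R\text{ and }\delta>0 .
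\end{equation}
In the opposite direction it suffices to exhibit pivotal statistics of asymptotic level $\alpha$, because their exact null quantiles can then be used as critical values.

\medskip
\noindent{\bf Proof of Theorem \ref{th1}}.
We have $F_{(i,j)}=\|\mathbf B_{ij}\|_F^2-p_ip_j/N$, and $\E_0F_{(i,j)}=0$. If $\Delta(\Sigma_n)$ is bounded, Theorem \ref{th2}(i) gives
\[
\s^*(\mathbf B)-\Delta(\Sigma_n)\Longrightarrow N(0,\sigma^2).
\]
If $\Delta(\Sigma_n)\to\infty$, then $\s^*(\mathbf B)\to\infty$ in probability by Lemma \ref{lemalt}(a) and (c). By passing to subsequences, we see that the test has asymptotic level $\alpha$, and that its smallest power over $\mathcal A_n(\tau)$ is at least $\Phi(\tau/\sigma-z_\alpha)-o(1)$.

For the converse, take $\tau'>\tau$ and put $\tau_{ij}=2\tau'a_ia_j/\sigma^2$, so that $\sum_{i<j}\tau_{ij}=\tau'$. For large $m$, define a pattern $\mathbf R^{[m]}$ with $r_i=(k-1)m$ as follows. Each pair of blocks $i<j$ is linked by $m$ pairs of coordinates with correlation $\sqrt{\tau_{ij}/m}$, and every coordinate is used exactly once. Then $\mathcal A_n(\mathbf R^{[m]},\delta)\subset\mathcal A_n(\tau)$ for small $\delta$. The nonzero eigenvalues of $\mathbf K$ are $\pm\tau_{ij}/(m\sqrt{a_ia_j})$, with multiplicity $m^2$ for each pair. Hence, as $m\to\infty$,
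\[
V(\mathbf R^{[m]})=-\frac{m^2}2\sum_{i<j}\log\Big(1-\frac{\tau_{ij}^2}{m^2a_ia_j}\Big)\longrightarrow\sum_{i<j}\frac{\tau_{ij}^2}{2a_ia_j}=\frac{\tau'^2}{\sigma^2}.
\]
Apply (\ref{NP}), and let $m\to\infty$ and then $\tau'\downarrow\tau$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th3}}.
Let $\theta_w=\lim_m\theta_w(\mathbf R^{(m)})$, $V=\sum_w\theta_w^2$ and $\mathbf K_m=\mathbf K(\mathbf R^{(m)})$. If $V=\infty$, then $V(\mathbf R^{(m)})\to V$ by Fatou's lemma. If $V<\infty$, Lemma \ref{lemV} shows that $\lim_m\tr\mathbf K_m^\ell<1$ for some even $\ell$. Thus $\|\mathbf K_m\|\leq\lambda_0<1$ for large $m$, and $\tr\mathbf K_m^\ell\leq\lambda_0^{\ell-2}\tr\mathbf K_m^2$ for all $\ell\geq2$. Dominated convergence again gives $V(\mathbf R^{(m)})\to V$.

Fix $\delta$. For each large $m$ there is $\delta'>0$ with $\mathcal A_n(\mathbf R^{(m)},\delta')\subset\mathcal N_n(\delta)$. By (\ref{NP}), $\limsup_n\beta_n(\mathcal N_n(\delta))\leq\Phi(\sqrt V-z_\alpha)$.

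The converse is trivial if $V=0$. Otherwise take $\ell$ with $V_\ell=\sum_{|w|\leq\ell}\theta_w^2>0$, and reject when
\[
\sum_{|w|\leq\ell}\theta_wY_w>z_\alpha\sqrt{V_\ell}.
\]
For $\delta\leq1/\ell$, the functional $\Delta$ is bounded on $\mathcal N_n(\delta)$. By Theorem \ref{th2}(i), the power on this set is at least $\Phi(\sqrt{V_\ell}-C_\ell\delta-z_\alpha)-o(1)$. Let $\delta\downarrow0$ and then $\ell\to\infty$. The same test and (\ref{NP}) give the statement for $\mathcal A_n(\mathbf R,\delta)$. \qed

\section*{Appendix}
It remains to prove Lemma \ref{lemalt} and Proposition \ref{pcomp}.

\medskip
\noindent{\bf Proof of Lemma \ref{lemalt}}.
We begin with bounds on derivatives. Let $\mathcal C$ be the convex set of symmetric $p\times p$ matrices $\mathbf A$ with $0\preceq\mathbf A\preceq\sqrt k\,\mathbf I$ and $\mathbf A_{ii}\succeq k^{-1/2}\mathbf I$ for all $i$. Since $\mathbf I+\mathbf R\preceq k\mathbf I$, the matrix $\mathbf A=(\mathbf I+\mathbf R)^{1/2}$ satisfies $\mathbf A\succeq\mathbf A^2/\sqrt k$ and belongs to $\mathcal C$. Also $\|\mathbf A-\mathbf I\|_F\leq\|\mathbf R\|_F$.

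Let $F$ be the trace of any fixed product of the $\bar{\mathbf P}_i$, and put $\hat{\mathbf X}=\mathbf X/\sqrt N$. By scale invariance, $F(\mathbf A\mathbf X)=F(\hat{\mathbf Z})$ with $\hat{\mathbf Z}=\mathbf A\hat{\mathbf X}$. The $q$th derivative of $F$ at $\hat{\mathbf Z}$ is a finite sum of traces of products. Each direction occurs once in each product, and the other factors are $\hat{\mathbf Z}_i$, $\hat{\mathbf Z}_i'$ and $(\hat{\mathbf Z}_i\hat{\mathbf Z}_i')^{-1}$. H\"older's inequality gives, for $q=1,2,3$,
\begin{equation}\label{der}
|d^qF(\hat{\mathbf Z})[\mathbf H_1,\ldots,\mathbf H_q]|\leq\Xi\prod_{l=1}^q\|\mathbf H_l\|_q,\qquad
\Xi=C\Big(1+\|\hat{\mathbf X}\|+\max_i\|(\hat{\mathbf Z}_i\hat{\mathbf Z}_i')^{-1}\|\Big)^C .
\end{equation}
The columns of $\mathbf Z_i$ have covariance $(\mathbf A^2)_{ii}\succeq\mathbf A_{ii}^2\succeq\mathbf I/k$, and $y_i<1$. By the standard tail bounds for the extreme singular values of Gaussian matrices \citep{CD05}, every fixed moment of $\Xi$ is bounded, uniformly in $\mathbf A\in\mathcal C$ and large $n$.

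The set where some $\mathbf Z_i$ loses rank has codimension at least two, so it is almost surely avoided along any given segment. Together with (\ref{der}), this justifies the differentiations under the expectation and the uses of the Gaussian Poincar\'e inequality below.

\medskip
\emph{Proof of (a).} By (\ref{der}) with $q=1$, $\|\nabla F(\hat{\mathbf Z})\|\leq\Xi$. The gradient of $F(\mathbf A\hat{\mathbf X})$ in $\mathbf X$ is $N^{-1/2}\mathbf A\nabla F(\hat{\mathbf Z})$, whose Frobenius norm is at most $\sqrt k\,\Xi$. This gives the first bound. The gradient of $F(\mathbf A\hat{\mathbf X})-F(\hat{\mathbf X})$ is
\[
N^{-1/2}\big\{(\mathbf A-\mathbf I)\nabla F(\mathbf A\hat{\mathbf X})+\nabla F(\mathbf A\hat{\mathbf X})-\nabla F(\hat{\mathbf X})\big\}.
\]
Apply (\ref{der}) with $q=2$ along the segment from $\mathbf I$ to $\mathbf A$. The expected squared Frobenius norm of this gradient is then at most $C\|\mathbf A-\mathbf I\|_F^2/N$. The second bound follows.

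\medskip
\emph{Proof of (b).} Put $\m(\mathbf A)=\E F_w(\mathbf A\mathbf X)$ and $\mathcal C_M=\{\mathbf A\in\mathcal C:\|\mathbf A-\mathbf I\|_F\leq M\}$. We show that
\begin{equation}\label{goal}
\m(\mathbf A)-\m(\mathbf I)=\kappa_wt_w(\mathbf A^2)+o(1)\qquad\text{uniformly on }\mathcal C_M .
\end{equation}
Constants may now depend on $M$.

\emph{Step 1: a part of bounded size.} Let $\mathbf A=\mathbf A_0\oplus\mathbf A_1\in\mathcal C_M$, where $\mathbf A_0$ acts on the first $m$ coordinates of every block and $m$ is fixed. We claim that
\begin{equation}\label{fin}
\m(\mathbf A_0\oplus\mathbf A_1)-\m(\mathbf I\oplus\mathbf A_1)=\kappa_wt_w(\mathbf A_0^2)+o(1).
\end{equation}
Let $\mathbf W_i$ now denote the first $m$ rows of $\mathbf Z_i$, transformed to have identity covariance. Write $\mathbf C_{ij}$ for their cross covariances. These rows are independent of the remaining ones. Let $\mathbf Q_i$ project onto the orthogonal complement of the remaining rows of $\mathbf Z_i$. Then
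\[
\bar{\mathbf P}_i=\bar{\mathbf P}_i^\circ+\mathbf Q_i\mathbf W_i'(\mathbf W_i\mathbf Q_i\mathbf W_i')^{-1}\mathbf W_i\mathbf Q_i,\qquad\bar{\mathbf P}_i^\circ=(1-p_i/N)\mathbf I-\mathbf Q_i .
\]
Expand $F_w$ accordingly. A term with at most one factor of rank $m$ has the same law under $\mathbf A_0\oplus\mathbf A_1$ and $\mathbf I\oplus\mathbf A_1$, so it cancels in (\ref{fin}). Every other term is bounded by $m$. It is the trace of a product of $m\times m$ matrices of the forms
\begin{align*}
(N^{-1}\mathbf W_i\mathbf Q_i\mathbf W_i')^{-1}&=(1-y_i)^{-1}\mathbf I+o_P(1),\\
N^{-1}\mathbf W_i\mathbf Q_i\Pi\mathbf Q_j\mathbf W_j'&=\mathbf C_{ij}\,N^{-1}\tr\mathbf Q_i\Pi\mathbf Q_j+o_P(1).
\end{align*}
Here $\Pi$ is the product of the $\bar{\mathbf P}^\circ$ that lie between two consecutive factors of rank $m$.

The normalized trace can be computed as under $\mathbf H_0$. Indeed, replacing $\bar{\mathbf P}_i^\circ$ by $\bar{\mathbf P}_i$ changes it by $O(1/N)$. By (\ref{der}) with $q=1$, replacing $\mathbf A$ by $\mathbf I$ changes it by $O_P(\|\mathbf A-\mathbf I\|_1/N)=O_P(N^{-1/2})$. Substitute $\mathbf Q_i=(1-p_i/N)\mathbf I-\bar{\mathbf P}_i^\circ$ and use 1) of Section 6. The normalized trace tends to $0$ if $\Pi$ is a nonempty product, and to $(1-y_i)(1-y_j)$ if it is empty.

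Only the term in which all $\ell$ factors have rank $m$ survives. It equals $\kappa_w\tr\prod_s\mathbf C_{i_si_{s+1}}+o_P(1)$, which is $o_P(1)$ when $\mathbf A_0=\mathbf I$. Bounded convergence gives (\ref{fin}), and all errors are uniform.

\emph{Step 2: expansion at the identity.} By (\ref{der}), $|d^q\m(\mathbf A)[\mathbf H_1,\ldots,\mathbf H_q]|\leq C\prod_l\|\mathbf H_l\|_q$ on $\mathcal C$. The function $\m$ is constant on block diagonal matrices, and it is invariant under conjugation by $O(p_1)\times\cdots\times O(p_k)$. Changing the sign of a whole block shows that $d\m(\mathbf I)=0$. It also shows that $d^2\m(\mathbf I)$ does not couple an off-diagonal block $\mathbf H_{ij}$ to any block other than itself and its transpose. An invariant quadratic form in $\mathbf H_{ij}$ is a multiple of $\|\mathbf H_{ij}\|_F^2$. Hence, for $\mathbf I+\mathbf H\in\mathcal C$,
\begin{equation}\label{tay}
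\m(\mathbf I+\mathbf H)-\m(\mathbf I)=\sum_{i<j}b_{ij}\|\mathbf H_{ij}\|_F^2+O(\|\mathbf H\|\,\|\mathbf H\|_F^2),
\end{equation}
with coefficients $b_{ij}$ depending on $n$. The bound on $d^2\m$ also shows that $\m$ is Lipschitz on $\mathcal C_M$ for the Frobenius norm.

The formula $t_w(\Sigma)=\tr\prod_s\Sigma_{i_si_s}^{-1}\Sigma_{i_si_{s+1}}$ shows that $\mathbf A\mapsto t_w(\mathbf A^2)$ is Lipschitz on $\mathcal C_M$ as well. It also gives
\begin{equation}\label{tayt}
t_w((\mathbf I+\mathbf H)^2)=4\sum_{i<j}\mathbf 1\{w=(i,j)\}\|\mathbf H_{ij}\|_F^2+O(\|\mathbf H\|\,\|\mathbf H\|_F^2).
\end{equation}
Take $\mathbf H$ with a single symmetric pair of nonzero entries, equal to $\varepsilon$, in the blocks $(i,j)$ and $(j,i)$. Compare (\ref{fin}), (\ref{tay}) and (\ref{tayt}), letting $n\to\infty$ and then $\varepsilon\to0$. We get $b_{ij}\to4\kappa_w\mathbf 1\{w=(i,j)\}$. Thus (\ref{goal}) holds with an additional error $O(\|\mathbf A-\mathbf I\|)$.

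\emph{Step 3: splitting.} Let $\mathbf A\in\mathcal C_M$ and $\varepsilon>0$. Order the eigenvalues of $\mathbf A-\mathbf I$ so that $|e_1|\geq|e_2|\geq\cdots$. Since $\sum_le_l^2\leq M^2$ and the harmonic series diverges, there is $1\leq m\leq m_0(\varepsilon,M)$ with $me_{m+1}^2\leq\varepsilon^2$.

After a rotation within each block, the first $m$ eigenvectors are supported on the first $m$ coordinates of the blocks. Let $\mathbf E$ project onto these $km$ coordinates. Then $\|(\mathbf A-\mathbf I)(\mathbf I-\mathbf E)\|\leq|e_{m+1}|$. Deleting the entries of $\mathbf A$ between these coordinates and the others gives a matrix $\mathbf A_0\oplus\mathbf A_1\in\mathcal C_M$ with
\[
\|\mathbf A-\mathbf A_0\oplus\mathbf A_1\|_F\leq\sqrt{2km}\,|e_{m+1}|\leq\sqrt{2k}\,\varepsilon,\qquad\|\mathbf A_1-\mathbf I\|\leq\varepsilon .
\]
Use the Lipschitz bounds, then (\ref{fin}), then Step 2 for $\mathbf I\oplus\mathbf A_1$. This yields
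\[
\m(\mathbf A)-\m(\mathbf I)=\kappa_w\{t_w(\mathbf A_0^2)+t_w(\mathbf A_1^2)\}+O(\varepsilon)+o(1)=\kappa_wt_w(\mathbf A^2)+O(\varepsilon)+o(1).
\]
Since $\varepsilon$ is arbitrary, (\ref{goal}) follows.

\medskip
\emph{Proof of (c).} In canonical coordinates, the $l$th rows of $\mathbf Z_i$ and $\mathbf Z_j$ have correlation $\rho_l$, and there is no other dependence. Moreover, $\sum_l\rho_l^2=\|\mathbf R_{ij}\|_F^2$. We start from independence, where $\E\tr\mathbf P_i\mathbf P_j=p_ip_j/N$, and switch on the $\rho_l$ one at a time. We show by induction that step $l$ increases the expectation by at least $c\rho_l^2$.

Let $x_1,x_2\in\mathbb R^N$ be the two $l$th rows, and condition on all other rows. Let $\mathbf Q_1,\mathbf Q_2$ project onto the orthogonal complements of the other rows of $\mathbf Z_i$ and $\mathbf Z_j$. Their ranks are $m_1=N-p_i+1$ and $m_2=N-p_j+1$. We have
\[
\mathbf P_i=\mathbf I-\mathbf Q_1+f_1(x_1),\qquad\mathbf P_j=\mathbf I-\mathbf Q_2+f_2(x_2),\qquad f_b(x)=\frac{\mathbf Q_bxx'\mathbf Q_b}{x'\mathbf Q_bx}.
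\]
In $\E\tr\mathbf P_i\mathbf P_j$, only the term $\E\tr f_1(x_1)f_2(x_2)$ depends on $\rho_l$. The function $f_b$ is even. Its Hermite components of degrees $0$ and $2$ are $\mathbf Q_b/m_b$ and
\[
h_b(x)=\frac{\mathbf Q_bxx'\mathbf Q_b-(x'\mathbf Q_bx)\mathbf Q_b/m_b}{m_b+2}.
\]
Since $\|f_b\|_F=1$, the higher components have total squared norm
\[
1-\frac1{m_b}-\frac{m_b-1}{m_b+2}\leq\frac2{m_b}.
\]
For standard normal $x$, Wick's formula gives
\[
\E\tr h_1(x)h_2(x)=\frac{(\tr\mathbf Q_1\mathbf Q_2)^2+O(N)}{(m_1+2)(m_2+2)} .
\]
By Mehler's formula, the increment is therefore at least
\[
\rho_l^2\Big\{\frac{\E(\tr\mathbf Q_1\mathbf Q_2)^2}{(m_1+2)(m_2+2)}-\frac CN\Big\}.
\]
Now $\tr\mathbf Q_1\mathbf Q_2\geq\tr(\mathbf I-\mathbf P_i)(\mathbf I-\mathbf P_j)$, and the law of the left side does not depend on $\rho_l$. Evaluate the right side before step $l$. The induction hypothesis gives $\E\tr\mathbf Q_1\mathbf Q_2\geq(N-p_i)(N-p_j)/N$. By Jensen's inequality the increment is at least $\rho_l^2(\omega_{ij}-o(1))$, uniformly. This completes the induction. \qed

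\medskip
\noindent{\bf Proof of Proposition \ref{pcomp}}.
(i) Suppose first that $\Delta(\Sigma_n)$ is bounded. By Theorem \ref{th2}(i), $\s(\mathbf B)-\sum_{i<j}p_ip_j/N$ is asymptotically normal, with mean $\sum_{i<j}\omega_{ij}\|\mathbf R_{ij}\|_F^2$ and variance $2\sum_{i<j}a_ia_j\omega_{ij}^2$. If $\Delta(\Sigma_n)\to\infty$, the power tends to one by Lemma \ref{lemalt}(a) and (c). The smallest mean over $\mathcal A_n(\tau)$ is $\tau\min\omega_{ij}$, attained by placing all the dependence on one pair of blocks. Finally, $\sigma_S=\sigma$ exactly when all $\omega_{ij}$ are equal, which is the stated condition.

(ii) The test rejects for small values of $\log|\mathbf B|$. Under $\mathbf H_0$ this statistic is asymptotically normal after centering, with variance $\sigma_L^2$ \citep[Theorem 2]{JY13}. Take a fixed pattern $\mathbf R$, padded with zeros, and $\mathbf Z=(\mathbf I+\mathbf R)^{1/2}\mathbf X$. Then
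\[
\log|\mathbf B(\mathbf Z)|-\log|\mathbf B(\mathbf X)|=\log|\mathbf I+\mathbf R|-\sum_i\big(\log|\mathbf Z_i\mathbf Z_i'|-\log|\mathbf X_i\mathbf X_i'|\big).
\]
Each summand has mean zero, because $\mathbf Z_i\stackrel d=\mathbf X_i$. The derivatives of $\log|\hat{\mathbf Z}_i\hat{\mathbf Z}_i'|$ satisfy (\ref{der}), so each summand has variance $O(1/n)$, as in Lemma \ref{lemalt}(a). The power thus tends to $\Phi(-\log|\mathbf I+\mathbf R|/\sigma_L-z_\alpha)$. For the patterns $\mathbf R^{[m]}$ of Section 6 with $\tau'=\tau$, we have $-\log|\mathbf I+\mathbf R^{[m]}|\to\tau$. This gives the bound on the power.

To compare the constants, let $\mathbf K^\circ$ be the $k\times k$ matrix with zero diagonal and off-diagonal entries $\sqrt{a_ia_j}$. Then $\mathbf I-\mathbf K^\circ=\diag(1+a_i)-(\sqrt{a_ia_j})_{i,j}$. This matrix is positive definite because $y<1$, and its determinant is $(1-y)/\prod_i(1-y_i)$. Since $\mathbf K^\circ$ has nonnegative entries, $\|\mathbf K^\circ\|<1$, and
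\[
\sigma_L^2=2\sum_{\ell\geq2}\frac{\tr(\mathbf K^\circ)^\ell}{\ell}>\tr(\mathbf K^\circ)^2=\sigma^2 .
\]
This completes the proof. \qed

\end{document}
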